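\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\er}{er}
\DeclareMathOperator{\fvs}{fvs}
\DeclareMathOperator{\tw}{tw}

\title{Optimal Morse Matching on Bounded-Treewidth Complexes:\\
A Short Proof of the Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Optimal Morse Matching} (OMM) one looks for an acyclic matching of
the cells of a complex that leaves as few cells as possible unmatched. Philip
and V\aa gset proved that on regular CW complexes of treewidth $k$ it can be
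solved in time $2^{O(k\log k)}n$, and that time $2^{o(k\log k)}n^{O(1)}$ would
contradict the Exponential Time Hypothesis (ETH), even for simplicial
$2$-complexes with at most four triangles per edge. We give a short proof of
both statements. The algorithm has a single recurrence. The reduction replaces
the vertices of a bounded-degree digraph by copies of one punctured torus and
the arcs by tubes, and its analysis needs no induction over a tree
decomposition. It also lowers four triangles per edge to three.

\medskip\noindent
\textbf{Keywords:} Discrete Morse theory, erasibility, treewidth, dynamic
programming, directed feedback vertex set.
\end{abstract}

\section{Introduction}

Discrete Morse theory~\cite{Forman} shrinks a cell complex by cancelling
incident cells in pairs. If the pairing is acyclic, the complex is homotopy
equivalent to one with a single cell for each unpaired, or \emph{critical},
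cell. Such pairings are called Morse matchings, and the most useful ones leave
few cells critical.

\begin{problem}[\textsc{Optimal Morse Matching}, OMM]\ \\
\textbf{Input:} A finite regular CW complex, given by its Hasse diagram, with
nonnegative cell weights.\\
\textbf{Task:} Find a Morse matching whose critical cells have least total
weight.
\end{problem}

Joswig and Pfetsch~\cite{JP} derived the NP-hardness of OMM from that of
\textsc{Erasibility}~\cite{EG}. The problem is also hard to
approximate~\cite{BR}. Treewidth makes it tractable: Burton, Lewiner, Paix\~ao
and Spreer~\cite{BLPS} gave a $2^{O(k^2)}n^{O(1)}$ bound for $2$-complexes and
$3$-manifolds, and Burton and Downey~\cite{BD} obtained fixed-parameter
tractability for manifolds of any fixed dimension.

Philip and V\aa gset~\cite{PV} reached $2^{O(k\log k)}n$ for all regular CW
complexes, and matched it by a reduction from \textsc{Directed Feedback Vertex
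Set} (DFVS). Their vertex gadgets are surfaces whose size and genus grow with
the degree, so careless gluing can increase the treewidth. They therefore build
the complex and its tree decomposition together, carrying a list of topological
invariants through five types of bags. We are not aware of another proof. Here
we remove the large degrees first, while the instance is still a digraph. After
that, any way of gluing the gadgets preserves the width up to a constant factor.

\subsection{Contributions}

\textbf{Algorithmic.}
We reprove the $2^{O(k\log k)}n$ bound in the generality of~\cite{PV}, for
arbitrary digraphs and real weights (Theorem~\ref{thm:alg}). The states, an
order and a subset of a bag, are theirs; bag orders were used earlier for
DFVS~\cite{Bonamy}. We place each arc at one leaf, as in a branch
decomposition~\cite{RS}, and count its weight there. One recurrence then
suffices.

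\smallskip\noindent
\textbf{Optimality.}
Our main contribution is a simpler reduction (Theorem~\ref{thm:red}), from the
same source problem as~\cite{PV}. It gives their lower bound with coface degree
$3$ in place of $4$. A change of gadget also makes the complexes embeddable in
$\mathbb R^3$, which proves a conjecture from~\cite[Table~1]{PV}
(Appendix~\ref{app:embed}).

\smallskip\noindent
\textbf{Conceptual.}
The saving comes from treating width and topology separately, and from
describing the obstructions to collapsing instead of the collapses. Several
ingredients are borrowed. Splitting vertices along a tree decomposition is due
to Markov and Shi~\cite{MS}; we prove the directed version that we need. Bauer
and Rathod~\cite{BR} encode acyclicity of degree-$3$ digraphs by erasibility,
using a different gadget of constant size. Surfaces joined by tubes appear
in~\cite{BLPS}. Blocking a cylinder by a curve on a handle, and the resulting
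ring-shaped obstruction, come from~\cite{PV}.

\begin{remark}
Two refutations of ETH were announced in October 2026; see~\cite{MIT}. They
would make any statement that begins ``unless ETH fails'' vacuously true. We
make no use of them, and our reduction is unconditional.
Appendix~\ref{app:clique} derives the same lower bound from the $k\times k$
Clique Hypothesis, which has been proposed as a replacement. Neither appendix is
needed for the theorems of~\cite{PV}.
\end{remark}

\section{Preliminaries}

We write $n$ for the number of vertices of a digraph or cells of a complex.
Digraphs may have opposite arcs but no parallel ones. We assume that the input
digraph $D=(V,E)$ is nonempty and has no loops or isolated vertices. This loses
nothing: isolated vertices play no role, and a loop makes
Problem~\ref{prob:fmm} infeasible and forces its vertex into every solution of
Problem~\ref{prob:dfvs}.

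\subsection{Parameterized complexity theory}

\textbf{Tree decompositions.}
A \emph{tree decomposition} of a graph is a tree $T$ with a \emph{bag} $X_t$ of
vertices at each node $t$, such that every edge lies in a bag and, for every
vertex $v$, the nodes whose bags contain $v$ form a nonempty subtree $T_v$. Its
width is $\max_t|X_t|-1$, and the treewidth $\tw$ is the least possible width.
Arc directions are ignored. If $T$ is rooted, $r(v)$ denotes the top node of
$T_v$. For a graph of treewidth $k$, a decomposition of width at most $2k+1$ can
be computed in time $2^{O(k)}n$~\cite{Korhonen}.

Call a rooted tree decomposition of $D$ \emph{binary} if every inner node has
two children and the leaves are in bijection with the arcs, the leaf of $(u,v)$
having bag $\{u,v\}$.

\begin{lemma}\label{lem:binary}
A tree decomposition of $D$ with width $w$ and $m$ nodes can be made binary,
without increasing its width, in time $(w+1)^{O(1)}m$.
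\end{lemma}

\begin{proof}
Root the tree. For each arc $(u,v)$, the bag at the lower of $r(u)$ and $r(v)$
contains both ends; hang a new leaf $\{u,v\}$ there. Delete the old nodes with
no new leaf below them, bypass the nodes with one child, and replace each node
with more than two children by a binary tree of copies of itself. Every $T_v$
stays connected, and the new leaves cover all arcs and vertices.
\end{proof}

\noindent\textbf{The source of hardness.}
ETH asserts that for some $c>0$, $3$-SAT on $N$ variables has no
$O(2^{cN})$-time algorithm. A \emph{feedback vertex set} is a vertex set meeting
every directed cycle, and $\fvs(D)$ is the least size of one.

\begin{problem}[DFVS]\label{prob:dfvs}\ \\
\textbf{Input:} A digraph $D$ and an integer $s$.\qquad
\textbf{Question:} Is $\fvs(D)\le s$?
\end{problem}

\begin{theorem}[{Bonamy et al.~\cite[Theorem 2]{Bonamy}}]\label{thm:dfvs}
If DFVS can be solved in time $2^{o(k\log k)}n^{O(1)}$, where $k=\tw(D)$, then
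ETH fails.
\end{theorem}

This theorem and the decomposition algorithm of~\cite{Korhonen} are the only
results from the literature that the proof uses.

\subsection{Discrete Morse theory}

\textbf{Morse matchings.}
The \emph{Hasse diagram} of a complex has the cells as vertices and an arc
$\sigma\to\tau$ when $\sigma$ is a face of $\tau$ of codimension one. The
treewidth of a complex is that of its Hasse diagram. A \emph{Morse matching} is
a matching in this diagram whose reversal leaves the diagram acyclic.

\smallskip\noindent
\textbf{Erasibility and cores.}
Let $K$ be a simplicial $2$-complex. Its \emph{coface degree} is the largest
number of triangles containing a common edge. An edge in exactly one triangle is
\emph{free}, and a \emph{collapse} removes such an edge together with its
triangle. We call $K$ \emph{erasible} if collapses can remove all its triangles.
Let $\er(K)$ be the least size of a set $S$ of triangles for which
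$K\setminus S$ is erasible.

\begin{problem}[\textsc{Erasibility}]\ \\
\textbf{Input:} A simplicial $2$-complex $K$ and an integer $s$.\qquad
\textbf{Question:} Is $\er(K)\le s$?
\end{problem}

A \emph{core} is a nonempty set $Z$ of triangles such that no edge lies in
exactly one triangle of $Z$. The next two lemmas are folklore
(cf.~\cite{EG,JP,BR}); we include their proofs.

\begin{lemma}\label{lem:core}
$K\setminus S$ is erasible if and only if $S$ meets every core of $K$.
\end{lemma}

\begin{proof}
While a core is intact, none of its triangles has a free edge. So a core
disjoint from $S$ survives all collapses. Conversely, if collapsing gets stuck,
the remaining triangles form a core disjoint from $S$.
\end{proof}

\begin{lemma}\label{lem:morse}
Let $K$ have $\beta$ components and Euler characteristic $\chi$. The least
number of critical simplices of a Morse matching on $K$ is
$2\er(K)+2\beta-\chi$.
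\end{lemma}

\begin{proof}
Let a Morse matching have $c_i$ critical $i$-simplices. Matched pairs cancel in
$\chi$, so $c_0-c_1+c_2=\chi$ and the total is $2c_2+2c_0-\chi$. Reverse the
matched arcs and fix a topological order. The last triangle $\tau$ of any core
is critical: if it were matched to an edge $e$, we would have
$\tau\to e\to\tau'$ for another triangle $\tau'$ of the core. The first vertex
$x$ of any component is critical: if it were matched to $xy$, we would have
$y\to xy\to x$. Hence $c_2\ge\er(K)$ and $c_0\ge\beta$.

To attain both bounds, dismantle $K$ as follows. Delete $\er(K)$ triangles and
collapse to a graph, which has $\beta$ components. Delete the edges outside a
spanning forest. Repeatedly remove a leaf together with its edge, and finally
delete the $\beta$ remaining vertices. Match the simplices removed together.
List all simplices in reverse order of removal, the larger one first in each
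pair. Every step left a complex, so each simplex comes after all its proper
faces except its partner. The list is thus a topological order once the matched
arcs are reversed.
\end{proof}

\section{Algorithm}

\subsection{Matchings and orders}

Following~\cite{PV}, we solve a problem on digraphs of which OMM is the special
case of Hasse diagrams. Weights are added and compared at unit cost.

\begin{problem}[\textsc{Feedback Morse Matching}, FMM]\label{prob:fmm}\ \\
\textbf{Input:} A digraph $D=(V,E)$ and weights $\omega\colon V\to\mathbb R$.\\
\textbf{Task:} Among the matchings whose reversal makes $D$ acyclic, find one
whose unmatched vertices have least total weight, or report that there is none.
\end{problem}

\begin{theorem}\label{thm:alg}
FMM on digraphs of treewidth $k$, and hence OMM on finite regular CW complexes
of treewidth $k$, can be solved in time $2^{O(k\log k)}n$.
\end{theorem}

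Given a linear order $\pi$ of the vertices, call an arc \emph{backward} if its
head precedes its tail, and let $B(\pi)$ be the set of ends of backward arcs.
We call $\pi$ a \emph{Morse order} if its backward arcs form a matching. Its
\emph{gain} is the total weight of $B(\pi)$.

Reversing the backward arcs of an order gives an acyclic digraph. Conversely, if
reversing $M$ gives an acyclic digraph, then $M$ is the set of backward arcs of
any topological order of that digraph. So FMM asks for a Morse order of maximum
gain.

We use one fact about linear orders: \emph{two of them that agree on their
common elements have a common extension.} Indeed, the common elements cut both
orders into corresponding gaps, and in each gap we list the elements of the
first order and then those of the second.

\subsection{Dynamic program on a tree decomposition}

Fix a binary decomposition of width $w\le 2k+1$. For a node $t$, let $W_t$ be
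the union of the bags at or below $t$, and let $D_t$ be the digraph on $W_t$
formed by the arcs whose leaves are at or below $t$. A \emph{state} at $t$ is a
pair $(g,U)$, with $g$ a linear order of $X_t$ and $U\subseteq X_t$. A Morse
order $\pi$ of $D_t$ has state $(\pi|_{X_t},\,B(\pi)\cap X_t)$. Let $c_t(g,U)$
be the largest gain of a Morse order of $D_t$ with state $(g,U)$, or $-\infty$
if there is none.

At the leaf of $(u,v)$ the only finite values are $c_t(u<v,\emptyset)=0$ and
$c_t(v<u,\{u,v\})=\omega(u)+\omega(v)$. At an inner node we use subscripts
$1,2$ for the two children.

\begin{lemma}\label{lem:dp}
At an inner node $t$,
\[
  c_t(g,U)=\max\bigl(c_1(g_1,U_1)+c_2(g_2,U_2)\bigr),
\]
where the maximum is over the pairs of states such that
\begin{equation}\label{eq:fit}
  g_i\text{ and }g\text{ agree on }X_i\cap X_t\ \ (i=1,2),\qquad
  U_1\cap U_2=\emptyset,\qquad U=(U_1\cup U_2)\cap X_t ,
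\end{equation}
and an empty maximum is $-\infty$.
\end{lemma}

\begin{proof}
Since every $T_v$ is connected, we have $W_i\cap X_t\subseteq X_i$ and
$W_1\cap W_2\subseteq X_t\cap X_1\cap X_2$. Let $\pi$ be any order of $W_t$,
let $\pi_i$ be its restriction to $D_i$, and put $U_i=B(\pi_i)\cap X_i$. Each
arc of $D_t$ lies in exactly one $D_i$, so $B(\pi)=B(\pi_1)\cup B(\pi_2)$. The
two inclusions give
\[
  B(\pi_1)\cap B(\pi_2)=U_1\cap U_2,\qquad B(\pi)\cap X_t=(U_1\cup U_2)\cap X_t .
\]
Thus $\pi$ is a Morse order exactly when $\pi_1$ and $\pi_2$ are and
$U_1\cap U_2=\emptyset$, and in that case the gains add. This proves ``$\le$''.

For ``$\ge$'', take Morse orders $\pi_1,\pi_2$ whose states
satisfy~\eqref{eq:fit}. The orders $g$ and $\pi_1$ agree on their common
elements $X_t\cap X_1$, so they have a common extension. This extension agrees
with $\pi_2$ on $(X_t\cup W_1)\cap W_2=X_t\cap X_2$. Hence some order $\pi$ of
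$W_t$ extends $g$, $\pi_1$ and $\pi_2$. By the first paragraph, $\pi$ is a Morse
order with state $(g,U)$ whose gain is the sum of the two gains.
\end{proof}

\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We find the decomposition in time $2^{O(k)}n$ by~\cite{Korhonen} and
Lemma~\ref{lem:binary}. It has $2|E|-1=O(kn)$ nodes, each with at most
$(w+1)!\,2^{w+1}=2^{O(k\log k)}$ states. We fill the tables from the leaves up,
testing~\eqref{eq:fit} for all triples of states, in total time
$2^{O(k\log k)}n$. The largest entry at the root is the optimal gain, or
$-\infty$ if the instance is infeasible. Tracing the maximizing states back
down, the leaves with $U\ne\emptyset$ give an optimal matching.
\end{proof}

\section{ETH-optimality}\label{sec:lower}

\begin{theorem}\label{thm:red}
Given a digraph $D$ and a tree decomposition of $D$ of width $w$, one can
construct in polynomial time a simplicial $2$-complex $Y$ with coface degree at
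most $3$, treewidth $O(w)$, and $\er(Y)=\fvs(D)$.
\end{theorem}

\begin{corollary}\label{cor:eth}
Suppose that \textsc{Erasibility}, or OMM with unit weights, can be solved in
time $2^{o(k\log k)}n^{O(1)}$ on simplicial $2$-complexes of treewidth $k$ and
coface degree at most $3$. Then so can DFVS on digraphs of treewidth $k$, and
ETH fails.
\end{corollary}

Call a digraph \emph{thin} if it has no loops or opposite arcs and all its in-
and out-degrees are at most $2$. We first build a complex $Y(G)$ from a thin
digraph $G$. In Section~\ref{sec:width} we make $D$ thin.

\subsection{Gadgets and obstructions}

\textbf{Vertex gadget: a punctured torus.}
Take the torus with vertex set $\mathbb Z_3\times\mathbb Z_3$ and the $18$
triangles
\[
  \{(i,j),(i+1,j),(i+1,j+1)\},\qquad \{(i,j),(i,j+1),(i+1,j+1)\}.
\]
Remove the triangle $\{(1,1),(2,1),(2,2)\}$ and call the result $P$
(Figure~\ref{fig:gadgets}). The boundary of the removed triangle is the
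\emph{rim}. The $3$-cycles on $\mathbb Z_3\times\{0\}$ and
$\{0\}\times\mathbb Z_3$ are the two \emph{ports}. We need two properties.
\begin{itemize}
\item[(P1)] The rim and the ports are edge-disjoint $3$-cycles. Each rim edge
lies in one triangle of $P$, and every other edge lies in two.
\item[(P2)] One can walk between any two triangles of $P$ by crossing shared
edges that are not on a port.
\end{itemize}
The first is immediate. For the second, cut the torus along both ports to get a
$3\times3$ board. Its eight outer squares form a connected ring, and the one
remaining triangle of the central square shares a side with that ring.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
  \fill[black!10] (0,0) rectangle (3,3);
  \draw (0,0) grid (3,3);
  \foreach \i in {0,1,2}{\foreach \j in {0,1,2}{\draw (\i,\j)--++(1,1);}}
  \filldraw[fill=white,draw=red,very thick] (1,1)--(2,1)--(2,2)--cycle;
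  \draw[blue,very thick] (0,0) rectangle (3,3);
  \node[below] at (1.5,0) {first port};
  \node[rotate=90,above] at (0,1.5) {second port};
  \begin{scope}[shift={(5,1)}]
    \fill[black!10] (0,0) rectangle (3,1);
    \draw (0,0) grid (3,1);
    \foreach \i in {0,1,2}{\draw (\i,1)--++(1,-1);}
    \draw[blue,very thick] (0,0)--(3,0);
    \draw[red,very thick] (0,1)--(3,1);
    \node[below] at (1.5,0) {a port of $P_u$};
    \node[above] at (1.5,1) {the rim of $P_v$};
  \end{scope}
\end{tikzpicture}
\caption{Left: the punctured torus $P$, with opposite sides identified. Right:
the tube $A_{uv}$, with its left and right sides identified.}
\label{fig:gadgets}
\end{figure}

\noindent\textbf{Arc gadget: a tube.}
Take disjoint copies $P_v$ of $P$, one for each vertex of $G$. Assign distinct
ports of $P_u$ to the arcs leaving $u$. For an arc $(u,v)$, let $a_0a_1a_2$ be
its port and let $b_0b_1b_2$ be the rim of $P_v$. The \emph{tube} $A_{uv}$
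consists of the six triangles
\[
  \{a_i,a_{i+1},b_i\},\qquad \{a_{i+1},b_i,b_{i+1}\}\qquad(i\in\mathbb Z_3).
\]
They are joined in a ring by the six new edges $a_ib_i$ and $a_{i+1}b_i$. No
other tube uses these edges, because no other arc joins $u$ and $v$. Let $Y(G)$
be the simplicial complex generated by all the tori and tubes, which we call its
\emph{pieces}. It has three kinds of edges.
\begin{itemize}
\item[(E1)] A rim edge of $P_v$ lies in one triangle of $P_v$ and in one
triangle of each tube entering $v$.
\item[(E2)] An edge of the port assigned to $(u,v)$ lies in two triangles of
$P_u$ and in one of $A_{uv}$.
\item[(E3)] Any other edge lies in exactly two triangles, both in the same
piece.
\end{itemize}
In-degrees are at most $2$, so the coface degree is at most $3$.

\smallskip\noindent
\textbf{Obstructions.}
The \emph{ring} of a directed cycle of $G$ is the set of triangles in the tori
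of its vertices and the tubes of its arcs. It is the analogue of the
``ouroboros'' of~\cite{PV}.

\begin{lemma}\label{lem:ring}
Every ring is a core, and every core of $Y(G)$ contains a ring.
\end{lemma}

\begin{proof}
An edge lying in only one triangle of a piece is on the rim of a torus or at an
end of a tube. In a ring, each such edge also lies in a neighbouring piece. So a
ring is a core.

Let $Z$ be a core. At an edge of kind (E3), $Z$ contains both triangles or
neither. Each piece is connected through such edges, by (P2) for the tori and by
construction for the tubes. Hence $Z$ is a union of pieces. If $Z$ contains
$P_v$, then by (E1) it contains some tube $A_{uv}$. If $Z$ contains $A_{uv}$,
then by (E2) it contains $P_u$. Starting from any piece of $Z$, we can therefore
follow arcs backwards within $Z$ until a vertex repeats. This gives a directed
cycle whose ring lies in $Z$.
\end{proof}

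\subsection{Correctness of the reduction}

\begin{lemma}\label{lem:correct}
$\er(Y(G))=\fvs(G)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:core} and~\ref{lem:ring}, $\er(Y(G))$ is the least number of
triangles meeting every ring. Given a feedback vertex set, take one triangle of
$P_v$ for each of its vertices $v$; these triangles meet every ring. Conversely,
given triangles meeting every ring, replace each triangle of a torus $P_v$ or a
tube $A_{uv}$ by the vertex $v$; these vertices meet every directed cycle.
\end{proof}

\subsection{Preserving width}\label{sec:width}

\begin{lemma}\label{lem:width}
$\tw(Y(G))<101\,(\tw(G)+1)$.
\end{lemma}

\begin{proof}
Let $N_v$ be the set of simplices with a vertex in $P_v$. It consists of the
$9+27+17$ simplices of $P_v$ and $12$ more for each of at most four tubes, so
$|N_v|\le101$. In an optimal tree decomposition of $G$, replace every $v$ by
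$N_v$. A simplex belongs to $N_v$ for one vertex $v$ or for two adjacent ones,
so its bags form a subtree. If $\sigma\subset\tau$ and $\sigma\in N_v$, then
$\tau\in N_v$, so every arc of the Hasse diagram lies in a bag.
\end{proof}

It remains to make $D$ thin. We replace each vertex $v$ by two copies of the
tree $T_v$. One collects the incoming arcs and the other distributes the
outgoing arcs.

\begin{lemma}\label{lem:thin}
Given $D$ and a tree decomposition of width $w$, one can construct in polynomial
time a thin digraph $G$ with $\fvs(G)=\fvs(D)$ and $\tw(G)<4(w+1)$.
\end{lemma}

\begin{proof}
Make the decomposition binary. The vertex set of $G$ is the disjoint union of
the sets $Q_v=\{v_t^-,v_t^+ : t\in T_v\}$ for $v\in V$. Its arcs are
\begin{itemize}
\item[(i)] $v_s^-\to v_t^-$ and $v_t^+\to v_s^+$, whenever $s$ is a child of $t$
in $T_v$;
\item[(ii)] $v_{r(v)}^-\to v_{r(v)}^+$, for each $v$;
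\item[(iii)] $u_\ell^+\to v_\ell^-$, for each arc $(u,v)$ of $D$, where $\ell$
is its leaf.
\end{itemize}
Each $Q_v$ induces an acyclic digraph. Arcs enter it only at minus copies and
leave it only from plus copies. Inside $Q_v$, every minus copy has a path to
every plus copy, and every such path passes through $v_{r(v)}^-$.

\emph{Thinness.} A minus copy has one outgoing arc. It has at most two incoming
arcs at an inner node and at most one at a leaf. Plus copies are symmetric.
There are no loops or opposite arcs, since each $Q_v$ is acyclic and all other
arcs go from plus to minus.

\emph{Width.} Keep the tree, and put in the bag at $t$ all copies whose
subscript is $t$ or the parent of $t$. These bags cover every arc and have size
at most $4(w+1)$. A copy with subscript $t$ occurs exactly at $t$ and its
children.

\emph{Optimum.} Let $J$ be a feedback vertex set of $D$. The arcs of type (iii)
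on a directed cycle of $G$ form a nonempty closed walk in $D$, which visits some
$v\in J$. The cycle enters and leaves $Q_v$, so it contains $v_{r(v)}^-$. Hence
$\fvs(G)\le|J|$. Conversely, a directed cycle $C$ of $D$ lifts to a directed
cycle of $G$ inside $\bigcup_{v\in C}Q_v$. So if $J'$ is a feedback vertex set
of $G$, then $\{v: Q_v\cap J'\ne\emptyset\}$ is one of $D$, and
$\fvs(D)\le|J'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Take $G$ from Lemma~\ref{lem:thin}, put $Y=Y(G)$, and apply
Lemmas~\ref{lem:correct} and~\ref{lem:width}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eth}]
Given $D$ of treewidth $k$, compute a decomposition of width at most $2k+1$ in
time $2^{O(k)}n$ and apply Theorem~\ref{thm:red}. The complex $Y$ has size
polynomial in $n$ and treewidth $O(k)$. The assumed algorithm therefore decides
whether $\fvs(D)=\er(Y)\le s$ in time $2^{o(k\log k)}n^{O(1)}$; in the case of
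OMM we read off $\er(Y)$ from Lemma~\ref{lem:morse}. Now apply
Theorem~\ref{thm:dfvs}.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:alg} and Corollary~\ref{cor:eth} contain the upper and lower
bounds of~\cite{PV}. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Step} & \textbf{Philip and V\aa gset~\cite{PV}} & \textbf{This paper}\\
\hline
Dynamic program & base case and four recurrences & base case and one recurrence\\
Vertex gadget & size and genus grow with degree & $17$ triangles\\
Correctness & collapse sequences and obstructions & obstructions only\\
Width & induction on partial complexes & two substitutions in bags\\
Coface degree & at most $4$ & at most $3$\\
\hline
\end{tabular}
\caption{The two proofs, step by step.}\label{tab:compare}
\end{table}

\noindent\textbf{Degree three is the threshold.}
Suppose the coface degree is at most $2$, and group the triangles into classes
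connected through shared edges. The minimal cores are then the classes without a
free edge. They are disjoint, so $\er(K)$ is their number and can be computed in
polynomial time.

\smallskip\noindent
\textbf{Conclusion.}
Lemma~\ref{lem:thin} involves no topology, so it can precede other reductions
from DFVS that use local gadgets of bounded size. Our complexes branch along
their ports, and so they do not answer the question from~\cite{PV} of whether
OMM on triangulated manifolds can be solved in time $2^{O(k)}n^{O(1)}$.

\appendix

\section{The lower bound without ETH}\label{app:clique}

In $k\times k$ \textsc{Clique}~\cite{LMS} we are given a graph on
$\{1,\dots,k\}^2$ and ask for a clique of the form $\{(i,a_i):1\le i\le k\}$.
Szeider's \emph{$k\times k$ Clique Hypothesis} (see~\cite[Section~3]{MIT}) says
that this cannot be decided in time $2^{o(k\log k)}$. The following argument is
a condensed variant of the reduction through order constraints in~\cite{Bonamy}.

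\begin{proposition}\label{prop:clique}
An algorithm as in Corollary~\ref{cor:eth} would refute the $k\times k$ Clique
Hypothesis.
\end{proposition}

\begin{proof}
It suffices to reduce to DFVS with treewidth $O(k)$. Take a path
$m_0\to\dots\to m_k$ and vertices $x_1,\dots,x_k$ with arcs $m_0\to x_i\to m_k$.
For each of the $q$ nonadjacent pairs $(i,a),(j,b)$ with $i<j$, add a complete
digraph on four new vertices, and make these the midpoints of four paths
\[
  x_i\to\bullet\to m_{a-1},\qquad m_a\to\bullet\to x_i,\qquad
  x_j\to\bullet\to m_{b-1},\qquad m_b\to\bullet\to x_j .
\]
Deleting the first $2k+1$ vertices leaves components of size four, so the
treewidth is at most $2k+4$.

A feedback vertex set of size at most $3q$ consists of exactly three vertices of
each quadruple. In a topological order of what remains, each $x_i$ lies between
$m_{a_i-1}$ and $m_{a_i}$ for some $a_i$. The surviving path of the pair
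$(i,a),(j,b)$ forces $a_i\ne a$ or $a_j\ne b$. So the vertices $(i,a_i)$ form a
clique. Conversely, given such a clique, place each $x_i$ between $m_{a_i-1}$
and $m_{a_i}$. In each quadruple, some path has its ends in forward order.
Insert its midpoint between them and delete the other three midpoints. All
remaining arcs point forward.
\end{proof}

\section{Embedding in three-space}\label{app:embed}

\begin{proposition}
Theorem~\ref{thm:red}, and hence Corollary~\ref{cor:eth} and
Proposition~\ref{prop:clique}, hold with complexes that also embed topologically
in $\mathbb R^3$.
\end{proposition}

\begin{proof}
Section~\ref{sec:lower} uses only (P1), (P2) and the constant size of $P$. Form
$P^*$ from the cone over a $3$-cycle by replacing two of its three triangles
with copies of $P$, glued along their rims. The rim of $P^*$ is the base of the
cone, and its ports are the first ports of the two copies. Then $P^*$ satisfies
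(P1) and (P2), so we may build $Y$ from $P^*$ instead.

Topologically, $P^*$ is the connected sum of a disc and two tori
$S^1\times S^1$, each carrying one port $S^1\times\{\mathrm{pt}\}$. Undo all
these connected sums in $Y$. What remains is a disjoint union of bare tori, one
for each unused port, and of spaces $L_v$, one for each vertex $v$ of $G$. The
space $L_v$ is a disc with at most two cylinders attached to its boundary, each
ending on the port of its own torus. To embed it, draw in the half-plane
$\{(r,z):r\ge0\}$ the segment from $(0,0)$ to $(2,0)$. For each cylinder add the
segment from $(2,0)$ to $(2,\pm1)$ and the unit circle centred at $(2,\pm2)$,
using different signs for different cylinders. Rotating this figure about the
$z$-axis gives $L_v$.

Place all these components far apart. The unbounded region of their complement
borders every disc and every torus. For each undone connected sum, choose a path
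through this region from the interior of the disc to a point of the torus off
its port. In $\mathbb R^3$ the paths can be chosen simple and pairwise disjoint.
Restore each sum by removing small discs at the ends of its path and adding a
thin cylinder around the path. Up to homeomorphism, the result does not depend
on where the small discs lie, since the open disc and the torus minus its port
are connected surfaces. Nor does it depend on the orientation of the gluing,
since each torus takes part in one sum and has a reflection fixing its port
pointwise. The resulting subset of $\mathbb R^3$ is therefore homeomorphic to
$Y$.
\end{proof}

\end{document}
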